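\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathbb I}
\newcommand{\bI}{\I_\bullet}
\newcommand{\wI}{\I_\circ}
\newcommand{\fI}{\I_\circ^{\mathrm{fin}}}
\newcommand{\bw}{w_\bullet}
\newcommand{\U}{\mathbf U}
\newcommand{\Ui}{\mathbf U^\imath}
\newcommand{\dUi}{\dot{\mathbf U}^\imath}
\newcommand{\tU}{\widetilde{\mathbf U}}
\newcommand{\tUi}{\widetilde{\mathbf U}^\imath}
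\newcommand{\hU}{\widehat{\mathbf U}}
\newcommand{\cB}{\mathcal B}
\newcommand{\TT}{\mathbf T}
\newcommand{\bt}{\mathbf t}
\newcommand{\br}{\mathbf r}
\newcommand{\tk}{\widetilde k}
\newcommand{\vs}{\varsigma}
\newcommand{\ba}{\overline\alpha}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\ad}{\mathrm{ad}}

\begin{document}
\title[Relative braid group symmetries in arbitrary type]{Relative braid group symmetries on $\imath$quantum groups of arbitrary Kac-Moody type and their integrable modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct relative braid group symmetries on universal $\imath$quantum groups for all Satake diagrams of symmetrizable Kac-Moody type. This proves a conjecture of Wang and Zhang, by an argument that needs no rank two computations. We establish the relative braid relations and a factorization of the quasi $K$-matrix in the same generality. We then show that the corresponding operators on modules are locally given by elements of the rank one $\imath$quantum groups. Hence they act on all integrable modules over the $\imath$quantum group. After a normalization they preserve the $\Z[q,q^{-1}]$-forms of the modified $\imath$quantum group and of its modules. The last two results were previously known only in the locally quasi-split case.
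\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A Satake diagram $(\I=\bI\cup\wI,\tau)$ determines an $\imath$quantum group $\Ui$, which is a coideal subalgebra of the quantum group $\U$ \cite{Let99,Ko14}. It also determines a universal $\imath$quantum group $\tUi$ inside the Drinfeld double $\tU$ \cite{LW22,WZ23}. Kolb and Pellegrini \cite{KP11} predicted that the braid group of the relative Weyl group $W^\circ$ acts on $\Ui$.

Wang and Zhang \cite{WZ23} proved this in finite type. To a simple reflection $\br_i\in W^\circ$ they attach a map $\TT'_i$ (their $\widetilde\TT'_{i,-1}$), defined by
\begin{equation}\label{eq:main}
\TT'_i(x)\,\Upsilon_i=\Upsilon_i\,T_{\br_i}^{-1}(x)\qquad(x\in\tUi).
\end{equation}
Here $\Upsilon_i$ is the rank one quasi $K$-matrix and $T_{\br_i}$ is Lusztig's symmetry, suitably normalized. The difficulty is to show that $\TT'_i(x)$ lies in $\tUi$. They did so by a separate computation for each rank two diagram of finite type. They conjectured that the outcome persists in Kac-Moody type \cite[Conjecture 5.13]{WZ23}, along with their other main results \cite[\S1.5]{WZ23}.

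Zhang \cite{Z23} proved the conjecture for vertices $i$ that are not adjacent to a black vertex. In the same locally quasi-split setting, Wang and Zhang \cite{WZ25} found rank one formulas for operators on integrable $\Ui$-modules. They also proved that the symmetries preserve the $\Z[q,q^{-1}]$-form of the modified algebra $\dUi$. The general case is posed there as Problem~1.1. (An integral form of a different kind, modeled on that of De Concini and Procesi, is treated in finite type in \cite{SZ25}.)

\subsection{Goal}
We remove the restriction on black vertices from these existence and integrality theorems. The construction of $\TT'_i$ is new already for the $4$-cycle with two opposite black vertices. The results on integrable $\Ui$-modules and on integrality are new already in finite type.

\subsection{The basic idea}
A generator $B_j$ of $\tUi$ is the sum of a negative half $F_j$ and a positive half. The element $T_{\br_i}^{-1}(F_j)$ is built from iterated $q$-commutators, and a triangularity argument rewrites it as a homogeneous polynomial in $F_j$ and rank one generators. A single automorphism $\vartheta$ turns this identity into the identity for the positive half. The scalar that appears is a quadratic function of the degree, and it cancels because it is $\br_i$-invariant. The automorphism $\vartheta$ replaces an operator involving $T_{w_0}$ that is used type by type in \cite[Appendix A]{WZ23}.

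For modules, we show that every vector is the image of a vector fixed by $\Upsilon_i$, under a map that commutes with the rank one subalgebra and with $\Upsilon_iT_{\br_i}^{-1}$. This is modeled on the universal $K$-matrix of Balagovi\'c and Kolb \cite{BK19} and on the projective system of Bao and Wang \cite{BW18,BW21}. Related results are Watanabe's theorem that integrable $\U$-modules are integrable over $\Ui$ \cite{Wa24}, and Meereboer's study of these operators on spherical vectors \cite{Me24}.

\subsection{Main results}
The Satake diagram is of arbitrary symmetrizable Kac-Moody type. The simple reflections $\br_i=\br_{\tau i}$ of $W^\circ$ correspond to the set $\fI$ of white vertices $i$ for which $\bI\cup\{i,\tau i\}$ is of finite type.

\begin{mainthm}[Proposition \ref{prop:R}, Theorem \ref{thm:A}]
For every $i\in\fI$ there is a unique automorphism $\TT'_i$ of $\tUi$ satisfying \eqref{eq:main}. Conjecture 5.13 of \cite{WZ23} holds.
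\end{mainthm}

\begin{mainthm}[Theorem \ref{thm:B}]
The $\TT'_i$, together with Lusztig's symmetries for the black vertices, define an action of $\Br(W_\bullet)\ltimes\Br(W^\circ)$ on $\tUi$, with $\Br(W_\bullet)$ normal. If $w\in W^\circ$ and $w\alpha_k=\alpha_j$ with $j,k\in\wI$, then $\TT'_w(B_k)=B_j$.
\end{mainthm}

Let $\Upsilon$ be the quasi $K$-matrix of the whole diagram. Let $\Upsilon_w$ be the product of rank one factors along a reduced expression of $w\in W^\circ$; see \eqref{eq:Uw}.

\begin{mainthm}[Theorem \ref{thm:C}]
For every $w\in W^\circ$ we have $\Upsilon=\Upsilon_wY_w$, where $T_{w^{-1}}$ maps each weight component of $Y_w$ into $\U^+$.
\end{mainthm}

In finite type, the longest element gives back the factorization conjectured in \cite{DK19} and proved in \cite{WZ23}.

\begin{mainthm}[Theorem \ref{thm:D}]
For an arbitrary parameter $\vs$, every integrable $\Ui$-module $M$ carries natural invertible operators $\bt_i$ $(i\in\fI)$. They satisfy the relative braid relations and $\bt_i(xm)=\TT'_i(x)\bt_i(m)$. On each vector, $\bt_i$ acts by an element of the rank one subalgebra of $\Ui$ attached to $i$.
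\end{mainthm}

\begin{mainthm}[Theorem \ref{thm:E}]
Let $\A=\Z[q,q^{-1}]$, and let $\vs$ be a parameter for which $\imath$canonical bases are defined in \cite{BW18}. After an explicit rescaling, $\TT'_i$ preserves the integral form $\dUi_\A$, and $\bt_i$ preserves every $\dUi_\A$-submodule of every integrable $\Ui$-module. The rescaled symmetries satisfy the relative braid relations, provided $\vs_i=\vs_j$ whenever $\br_i\br_j$ has order $3$.
\end{mainthm}

The last proviso is only a choice of signs. Our description \eqref{eq:rankone} of $\bt_i$ is uniform in all types. We do not obtain a closed expansion of $\bt_i$ in $\imath$divided powers, such as \cite{WZ25} gives in the quasi-split case. As in \cite{WZ23}, the second family of parameters of \cite{Let99,Ko14} is taken to be zero.

\subsection{Organization}
Section \ref{sec:pre} fixes notation and states the results we quote. Section \ref{sec:sym} constructs the symmetries. Section \ref{sec:braid} proves the braid relations and the factorization. Sections \ref{sec:mod} and \ref{sec:int} treat integrable modules and integral forms.

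\section{Drinfeld doubles and quantum symmetric pairs}\label{sec:pre}

\subsection{Drinfeld doubles and braid group action}
Let $(c_{ij})_{i,j\in\I}$ be a symmetrizable generalized Cartan matrix with Weyl group $W$. The root lattice $\Z\I$ has the symmetric form $(\alpha_i,\alpha_j)=\epsilon_ic_{ij}$, and $q_i=q^{\epsilon_i}$. We work over the algebraic closure $\F$ of $\Q(q)$ and fix compatible rational powers of $q$.

The algebra $\tU$ is generated by $E_i,F_i$, of weights $\alpha_i,-\alpha_i$, and by commuting invertible elements $K_i,K_i'$ of weight $0$. The relations are the quantum Serre relations and
\[
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i'}{q_i-q_i^{-1}},\qquad K_ix=q^{(\alpha_i,\nu)}xK_i,\qquad K'_ix=q^{-(\alpha_i,\nu)}xK'_i
\]
for $x$ of weight $\nu$. Define $K_\mu,K'_\mu$ multiplicatively for $\mu\in\Z\I$. The anti-involution $\sigma$ fixes $E_i,F_i$ and exchanges $K_i$ with $K_i'$.

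Let $\U$ be the quantum group of an $X$- and $Y$-regular root datum \cite{Lus93}, with Cartan elements $q^h$ $(h\in Y)$. Let $\pi:\tU\to\U$ send $K_i,K_i'$ to $q^{\epsilon_ih_i},q^{-\epsilon_ih_i}$. It identifies the positive parts $\U^+$ and the negative parts $\U^-$ of the two algebras. The coproduct of $\U$ has $\Delta E_i=E_i\otimes1+K_i\otimes E_i$ and $\Delta F_i=1\otimes F_i+F_i\otimes K_i^{-1}$.

Lusztig's symmetry $T_i=T''_{i,+1}$ lifts to $\tU$ \cite[Proposition 2.3]{WZ23}. It acts on $K_\mu$ and $K'_\mu$ through $s_i$. For $j\ne i$ and $n=-c_{ij}$,
\begin{gather*}
T_i(E_i)=-F_iK_i'^{-1},\qquad T_i(F_i)=-K_i^{-1}E_i,\\
T_i(E_j)=\sum_s(-q_i)^{-s}E_i^{(n-s)}E_jE_i^{(s)},\qquad T_i(F_j)=\sum_s(-q_i)^sF_i^{(s)}F_jF_i^{(n-s)}.
\end{gather*}
Define $T_w$ using a reduced expression, and put $T'_w=\sigma T_w\sigma=(T_{w^{-1}})^{-1}$.

Give $E_i$, $F_i$ and $K_i,K_i'$ the bidegrees $(\alpha_i,0)$, $(0,\alpha_i)$ and $(\alpha_i,\alpha_i)$. Then $T_w$ acts on bidegrees through $w$, and $\pi$ is injective in each bidegree. So homogeneous identities in $\tU$ can be checked in $\U$. In particular, $T_w$ and $T'_w$ send $E_k$ into $\U^+$ if $w\alpha_k>0$, and send $F_k$ to $F_j$ if $w\alpha_k=\alpha_j$; see \cite[40.1.2]{Lus93} and \cite[8.20]{Ja95}.

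For $J\subset\I$ of finite type, let $w_J$ be the longest element, and write $w_J\alpha_k=-\alpha_{\tau_Jk}$ for $k\in J$. Let $\tU_J$ be the subalgebra generated by the generators with index in $J$. Define an automorphism $\varpi$ of $\tU$ (compare the map $\mathrm{tw}$ in \cite{BK19}) by
\[
\varpi(E_k)=-F_kK_k'^{-1},\quad\varpi(F_k)=-K_k^{-1}E_k,\quad\varpi(K_\mu)=K_{-\mu},\quad\varpi(K'_\mu)=K'_{-\mu}.
\]

\begin{lemma}\label{lem:varpi}
The automorphism $\varpi$ commutes with every $T_i$. On $\tU_J$ we have $T_{w_J}=\varpi\tau_J$.
\end{lemma}

\begin{proof}
The second statement is \cite[Lemma 4.4]{WZ23}, without the rescaling. The maps $\varpi$ and $T_i$ commute on the Cartan part, and they agree on $\tU_{\{i\}}$. For $j\neq i$, collecting the Cartan factors gives
\[
\varpi T_i(F_j)=(-1)^{n+1}q_i^{-n}K_{s_i\alpha_j}^{-1}\sum_s(-q_i)^sE_i^{(s)}E_jE_i^{(n-s)}=T_i\varpi(F_j).
\]
The computation for $E_j$ is the same.
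\end{proof}

In $\U$ put $\ad(E_k)y=E_ky-K_kyK_k^{-1}E_k$ and $\ad(F_k)y=[F_k,y]K_k$. We use the following result \cite[Lemma 3.5]{Ko14}.
\begin{equation}\label{eq:kolb}
\parbox{0.85\textwidth}{If $J$ is of finite type and $j\notin J$, then $\ad(\U_J)E_j$ is a finite-dimensional simple module with lowest weight vector $E_j$ and highest weight vector $T_{w_J}(E_j)$.}
\end{equation}
For $y$ of weight $\nu$ set
\[
A_k(y)=yE_k-q^{(\alpha_k,\nu)}E_ky,\qquad D_k(y)=F_ky-q^{(\alpha_k,\nu)}yF_k.
\]
Let $\mathcal Z_{J,j}$ be the span of all $A_{k_1}\cdots A_{k_m}(E_j)$, and $V_{J,j}$ the span of all $D_{k_1}\cdots D_{k_m}(F_j)$, with $k_s\in J$. The first space is the image of $\ad(\U_J)E_j$ under $\sigma$. The second is its image under the antilinear involution exchanging $E_k$ and $F_k$. Both maps conjugate $T_k$ to $T_k^{-1}$ \cite[37.2.4]{Lus93}. Hence
\begin{equation}\label{eq:extremal}
T_{w_J}^{-1}(E_j)\in\mathcal Z_{J,j},\qquad T_{w_J}^{-1}(F_j)\in V_{J,j}.
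\end{equation}

\subsection{Satake diagrams and relative Weyl groups}
Fix a Satake diagram $(\I=\bI\cup\wI,\tau)$, that is, an admissible pair in the sense of \cite[Definition 2.3]{Ko14}. The set $\bI$ of black vertices is of finite type, with Weyl group $W_\bullet$ and longest element $\bw$, and $\tau_{\bI}=\tau|_{\bI}$. The involution $\theta=-\bw\tau$ fixes $\Z\bI$. For $k\in\wI$ put $\ba_k=(\alpha_k-\theta\alpha_k)/2$; then $\ba_k=\ba_{\tau k}$. The \emph{white height} of $\sum m_k\alpha_k$ is $\sum_{k\in\wI}m_k$. We write $\tU_\bullet=\tU_{\bI}$ and $\U_\bullet=\pi(\tU_\bullet)$.

For $i\in\fI$ put
\[
J=\bI\cup\{i,\tau i\},\qquad\br=\br_i=w_J\bw,\qquad\rho=\tau\tau_J.
\]
The list of rank one diagrams \cite[Table 1]{WZ23} shows the following.
\begin{enumerate}
\item[(S1)] The map $\rho$ preserves $\bI$, and it fixes $i$ except in type AIII$_{11}$. Hence $\br$ is an involution commuting with $\bw$ and $\tau$, and $T_{w_J}=T_\br T_{\bw}=T_{\bw}T_\br$.
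\item[(S2)] If $\tau i\ne i$ and $(\alpha_i,\theta\alpha_i)\ne0$, then the type is AIV. In this case $\br$ is the reflection in a root in which $\alpha_i$ and $\alpha_{\tau i}$ have equal coefficients.
\end{enumerate}
The $\br_i$ are Coxeter generators of a subgroup $W^\circ\subset W$, which permutes the black simple roots. Lengths in $W$ add along reduced expressions in $W^\circ$ \cite[\S25.1]{Lus03}.

\subsection{Universal $\imath$quantum groups}
A \emph{parameter} is a family $\vs=(\vs_k)_{k\in\wI}$ in $\F^\times$ with $\vs_k=\vs_{\tau k}$ whenever $(\alpha_k,\theta\alpha_k)=0$. For $k\in\wI$ put
\begin{gather*}
X_k=T_{\bw}(E_{\tau k})K_k',\qquad Z_k=T_{\bw}^{-1}(E_{\tau k}),\qquad\tk_k=K_kK'_{\tau k},\\
B_k=F_k+\vs_kX_k,\qquad B_k^\sigma=\sigma\tau(B_{\tau k})=F_k+\vs_{\tau k}K_kZ_k.
\end{gather*}
For $l\in\bI$ put $B_l=F_l$. Let $\tU^0_\imath$ be the algebra generated by $\tU_\bullet$ and the $\tk_k^{\pm1}$. Let $\tUi=\tUi_\vs$ be generated by $\tU^0_\imath$ and the $B_k$.

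Put $\vs_{k,\diamond}=-q^{-(\ba_k,\ba_k)}$ and $u_k=\vs_k/\vs_{k,\diamond}$. We call $\vs$ \emph{normalized} if $u_ku_{\tau k}=1$ for all $k$, and $u_k=1$ whenever $\tau k=k$ or $(\alpha_k,\theta\alpha_k)=0$.

\begin{remark}\label{rem:compare}
For $\mathbf c\in(\F^\times)^\I$, let $\Psi_{\mathbf c}$ be the automorphism that fixes $F_k$ and multiplies $E_k,K_k,K_k'$ by $c_k$. The universal $\imath$quantum group of \cite{WZ23} has all $\vs_k=1$. Take $c_k=c_{\tau k}=\vs_{k,\diamond}^{1/2}$ on $\wI$ and $c_l=1$ on $\bI$. Then $\Psi_{\mathbf c}$ carries that algebra to $\tUi_{\vs_\diamond}$, and it carries the rescaled symmetries of \cite[\S4.1]{WZ23} to our $T_w$. So the setting of \cite{WZ23} is the normalized case $\vs=\vs_\diamond$.
\end{remark}

The next lemma underlies all our weight arguments; compare \cite[\S7]{WZ23}.

\begin{lemma}\label{lem:rigid}
Every nonzero element of $\tUi$ has a nonzero component with weight in $-\N\wI+\Z\bI$.
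\end{lemma}

\begin{proof}
Choose monomials $F_{k_1}\cdots F_{k_m}$ forming a basis of $\U^-$. By \cite[Proposition 6.2]{Ko14}, the corresponding monomials $B_{k_1}\cdots B_{k_m}$ form a basis of $\pi(\tUi)$ over its subalgebra generated by $\U_\bullet^+$ and Cartan elements. Expand a nonzero element, and let $d$ be the largest number of white indices that occurs. Its part of white height $-d$ is obtained from these terms by replacing each $B$ by $F$. This part is nonzero by the triangular decomposition, and its weights lie in $-\N\wI+\Z\bI$.

This proves the lemma for $\pi(\tUi)$. The maps $\pi\Psi_{\mathbf c}$ preserve weights and separate the points of $\tU$. Each sends $\tUi_\vs$ to $\pi(\tUi_{\vs'})$ for some parameter $\vs'$. The lemma follows.
\end{proof}

\subsection{Quasi $K$-matrices}
Let $\hU$ be the algebra of formal sums of weight vectors of $\tU$ supported on a finite union of sets $\nu+\N\I$. Let $\hU^+=\prod_\mu\U^+_\mu$. By \cite[Theorem 7.4]{AV22} and \cite[Theorem 3.16]{WZ23}, there is a unique $\Upsilon\in\hU^+$ with constant term $1$ such that
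\begin{equation}\label{eq:Ups}
B_k\Upsilon=\Upsilon B_k^\sigma\quad(k\in\wI),\qquad x\Upsilon=\Upsilon x\quad(x\in\tU^0_\imath).
\end{equation}
Its weights satisfy $\theta\mu=-\mu$. The cited theorems are stated in $\U$. They hold in $\tU$ as well, because $\pi$ is injective on $\hU^+K_k\oplus\hU^+K'_k$.

It follows that $\sigma_\tau(x)=\Upsilon\,\sigma\tau(x)\,\Upsilon^{-1}$ defines an anti-involution of $\tUi$. It sends $B_k$ to $B_{\tau k}$ and agrees with $\sigma\tau$ on $\tU^0_\imath$.

By uniqueness, $\Upsilon$ is fixed by $\sigma\tau$ and by the automorphism $(-1)^{\text{white height}}$. So its nonzero weights have white height at least $2$. Each component of $\Upsilon$ commutes with $\tU_\bullet$, and is therefore fixed by $T_l$ for $l\in\bI$.

Let $\Upsilon_i$ be the quasi $K$-matrix of the subdiagram $J$. It has the same properties, and it commutes with all of $\tU^0_\imath$. By (S1) we have $\vs_{\rho k}=\vs_k$ for $k=i,\tau i$. Uniqueness then gives $\rho(\Upsilon_i)=\Upsilon_i$.

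\section{The symmetries $\TT'_i$ on $\tUi$}\label{sec:sym}

In this section and the next, $\vs$ is normalized.

\subsection{The automorphism $\vartheta$}
Put $\vartheta=T_{\bw}\varpi\tau$. The three factors commute with each other, and $\vartheta$ acts on $K_\mu,K'_\mu$ through $\theta$. By Lemma \ref{lem:varpi} and (S1), $\vartheta$ commutes with each $T_{\br_i}$. It commutes with $T_l$ for $l\in\bI$, since $T_{\bw}T_l=T_{\tau l}T_{\bw}$.

Let $u$ be the character of $\Z\I$ with $u(\alpha_k)=u_k$ on $\wI$ and $u(\alpha_l)=1$ on $\bI$. Set
\[
p(\mu,\nu)=(\mu+\theta\mu,\nu),\qquad\gamma(\mu)=u(\mu)^{-1}q^{-p(\mu,\mu)/2},\qquad\kappa_\mu=K_{-\theta\mu}K'_\mu.
\]
The form $p$ is symmetric and vanishes on the $(-1)$-eigenspace of $\theta$. For $x$ of weight $\nu$ we have $\kappa_\mu^{-1}x=q^{p(\mu,\nu)}x\kappa_\mu^{-1}$. The $\kappa_\mu$ and $\tU_\bullet$ generate $\tU^0_\imath$. The function $\gamma$ is invariant under $W_\bullet$. By (S2) it is also invariant under each $\br_i$.

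Fix $j\in\wI$. Consider noncommutative polynomials in letters $x_k,y_k$ $(k\in\wI)$, $z$, and the generators $E_l,F_l,K_l^{\pm1},K_l'^{\pm1}$ of $\tU_\bullet$. Grade them by
\[
\deg x_k=\alpha_k,\quad\deg y_k=2\ba_k,\quad\deg z=\alpha_j,\quad\deg F_l=-\deg E_l=\alpha_l,\quad\deg K_l=\deg K_l'=0.
\]
Write $R(B;f)$ for the value of $R$ at $x_k=B_k$, $y_k=\tk_k$, $z=f$. Write $R(B^\sigma;f)$ for the value with $x_k=B_k^\sigma$ instead.

\begin{lemma}\label{lem:theta}
If $R$ is homogeneous of degree $\mu$, then
\[
\vartheta\big(R(B^\sigma;F_j)\big)=\gamma(\mu)\,R(B;\vs_jX_j)\,\kappa_\mu^{-1}.
\]
\end{lemma}

\begin{proof}
We first treat single letters. For $k\in\wI$, the definitions give
\begin{align*}
\vartheta(F_k)&=-K_{\theta\alpha_k}T_{\bw}(E_{\tau k})=-q^{-(\alpha_k,\alpha_k)}X_k\kappa_{\alpha_k}^{-1},\\
\vartheta(K_kZ_k)&=-K_{\theta\alpha_k}F_kK_k'^{-1}=-q^{-(\alpha_k,\theta\alpha_k)}F_k\kappa_{\alpha_k}^{-1}.
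\end{align*}
Since $\vs$ is normalized,
\[
\gamma(\alpha_k)=-\vs_k^{-1}q^{-(\alpha_k,\alpha_k)}=-\vs_{\tau k}q^{-(\alpha_k,\theta\alpha_k)}.
\]
This settles the letters $z$ and $x_k$. For $y_k$ we have $\vartheta(\tk_k)=\tk_k\kappa_{2\ba_k}^{-1}$ and $\gamma(2\ba_k)=1$. On $\tU_\bullet$ we have $\vartheta=\varpi^2$ by Lemma \ref{lem:varpi}. This map fixes $K_l,K_l'$, and
\[
\varpi^2(F_l)=q^{-(\alpha_l,\alpha_l)}F_l\kappa_{\alpha_l}^{-1},\qquad\varpi^2(E_l)=q^{-(\alpha_l,\alpha_l)}E_l\kappa_{\alpha_l},
\]
as required.

Now let $R'$ have degree $\mu'$. All weights of $R'(B;\vs_jX_j)$ are congruent to $-\mu'$ modulo the $(-1)$-eigenspace of $\theta$. Moving $\kappa_\mu^{-1}$ past this element therefore gives the factor $q^{-p(\mu,\mu')}$. Since $\gamma(\mu)\gamma(\mu')q^{-p(\mu,\mu')}=\gamma(\mu+\mu')$, the assertion is preserved under products.
\end{proof}

\begin{corollary}\label{cor:transfer}
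Let $(w,S)$ be $(\br_i,T_{\br_i}^{-1})$ with $i\in\fI$, or $(s_l,T_l^{\pm1})$ with $l\in\bI$. If $S(F_j)=R(B^\sigma;F_j)$ with $R$ homogeneous of degree $w\alpha_j$, then $S(\vs_jX_j)=R(B;\vs_jX_j)$.
\end{corollary}

\begin{proof}
Apply $\vartheta$, which commutes with $S$. By Lemma \ref{lem:theta},
\[
\gamma(\alpha_j)\,S(\vs_jX_j)\,\kappa_{w\alpha_j}^{-1}=\gamma(w\alpha_j)\,R(B;\vs_jX_j)\,\kappa_{w\alpha_j}^{-1}.
\]
The two scalars are equal.
\end{proof}

In particular $T_l^{\pm1}(B_j)$ is a polynomial in $F_l$ and $B_j$. So $T_l$ restricts to an automorphism of $\tUi$ and of each of its rank one subalgebras, as in \cite[Theorem 4.2]{BW18}.

\subsection{Higher rank formulas}
Fix $i\in\fI$ and write $T=T_{\br_i}$. In view of Remark \ref{rem:compare}, the next proposition proves \cite[Conjecture 5.13]{WZ23}. (The Cartan elements used there differ from our $\tk_k$ by units of $\tU_\bullet$.)

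\begin{proposition}\label{prop:R}
Let $j\in\I\setminus J$. There is a polynomial $R_{ij}$ in $x_i,x_{\tau i},y_i,y_{\tau i},z$ and the generators of $\tU_\bullet$, linear in $z$ and homogeneous of degree $\br_i\alpha_j$, such that
\[
T^{-1}(F_j)=R_{ij}(B^\sigma;F_j),\qquad T^{-1}(X_j)=R_{ij}(B;X_j).
\]
\end{proposition}

\begin{proof}
By Corollary \ref{cor:transfer} it suffices to obtain the first identity. Put $V=V_{J,j}$.

\emph{Step 1: $[E_k,V]\subset VK_k'$ for $k\in J$.} We have $[E_k,F_j]=0$. Suppose $y\in V$ has weight $\nu$ and $[E_k,y]=y'K_k'$ with $y'\in V$. Then, for $m\in J$,
\[
[E_k,D_my]=D_m(y')K_k'+\delta_{km}\frac{q^{(\alpha_k,\nu)}-q^{-(\alpha_k,\nu)}}{q_k-q_k^{-1}}\,yK_k'.
\]
The claim follows by induction.

\emph{Step 2: $K_k[Z_k,V]\subset V\tU_\bullet\tk_k$ for $k=i,\tau i$.} By \eqref{eq:extremal} it suffices to show that $[Z,V]\subset V\tU_\bullet K'_{\tau k}$ for all $Z\in\mathcal Z_{\bI,\tau k}$. For $Z=E_{\tau k}$ this is Step 1. Suppose it holds for $Z$ of weight $\nu$. Let $l\in\bI$ and $y\in V$, and write $[E_l,y]=y'K_l'$. Since $q^{(\alpha_l,\nu)}K_l'Z=ZK_l'$, we get
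\[
[A_lZ,y]=[Z,y]E_l-q^{(\alpha_l,\nu)}E_l[Z,y]+[Z,y']K_l'.
\]
This lies in $V\tU_\bullet K'_{\tau k}$, because $E_lV\subset V\tU_\bullet$ by Step 1.

\emph{Step 3: every $y\in V$ of weight $-\mu$ equals $R(B^\sigma;F_j)$, for some $R$ in the stated letters that is linear in $z$ and of degree $\mu$.} We use induction on the white height of $\mu$, and then on its height. The claim holds for $F_j$, and it passes from $y$ to $D_ly$ for $l\in\bI$. For $k=i,\tau i$ we have
\[
D_ky=B_k^\sigma y-q^{-(\alpha_k,\mu)}yB_k^\sigma-\vs_{\tau k}K_k[Z_k,y].
\]
By Step 2, the last term is a sum of products $y'h\tk_k$. Here $y'\in V$ has some weight $-\mu'$, and $h\in\tU_\bullet$ has some weight $\beta$, with $\mu'-\beta=\mu+\theta\alpha_k$. The white height of $\mu'$ is smaller than that of $\mu$, so induction applies to $y'$. The resulting polynomial has degree $\mu'-\beta+2\ba_k=\mu+\alpha_k$, as required.

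\emph{Step 4.} We have $T^{-1}(F_j)=T_{w_J}^{-1}T_{\bw}(F_j)$. The element $T_{\bw}(F_j)\in\U^-$ is a polynomial of degree $\bw\alpha_j$ in $F_j$ and the $F_l$ $(l\in\bI)$, linear in $F_j$. By \eqref{eq:extremal} and Step 3, $T_{w_J}^{-1}(F_j)$ is the value of a polynomial of degree $w_J\alpha_j$. Also $T_{w_J}^{-1}(F_l)=-E_{\tau_Jl}K_{\tau_Jl}'^{-1}$ has degree $w_J\alpha_l$, and $\tau_Jl\in\bI$. Substituting gives $R_{ij}$, of degree $w_J\bw\alpha_j$.
\end{proof}

The proof is an algorithm for computing $R_{ij}$.

\subsection{Construction of $\TT'_i$}

\begin{theorem}\label{thm:A}
For $i\in\fI$ there is a unique automorphism $\TT'_i$ of $\tUi$ satisfying \eqref{eq:main}. It agrees with $T_{\br_i}^{-1}$ on $\tU^0_\imath$, and
\[
\TT'_i(B_j)=R_{ij}(B;B_j)\quad(j\notin J),\qquad(\TT'_i)^{-1}=\sigma_\tau\,\TT'_i\,\sigma_\tau.
\]
\end{theorem}

\begin{proof}
Define an algebra homomorphism $\Phi:\tU\to\hU$ by $\Phi(x)=\Upsilon_iT^{-1}(x)\Upsilon_i^{-1}$. We show that $\Phi(\tUi)\subset\tUi$ and that $(\Phi\sigma_\tau)^2=1$ on $\tUi$.

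Let $\widetilde\cB$ be the algebra generated by $\tU^0_\imath$, $B_i$ and $B_{\tau i}$. By Lemma \ref{lem:varpi}, $T=T_{\bw}^{-2}\vartheta\rho$ on $\tU_J$. Hence $T$ acts on $\tU_\bullet$ as $\rho$. Since $T(\kappa_\mu)=\kappa_{\br\mu}$, it preserves $\tU^0_\imath$. Using Lemma \ref{lem:theta} and the invariance properties of $\Upsilon_i$, we also get
\begin{gather}
T(B_k^\sigma)=\gamma(\alpha_{\rho k})\,T_{\bw}^{-2}(B_{\rho k})\,\kappa_{\alpha_{\rho k}}^{-1}\qquad(k=i,\tau i),\notag\\
T(\Upsilon_i)=\vartheta(\Upsilon_i).\label{eq:TU}
\end{gather}
Thus $T$ maps $\sigma\tau(\widetilde\cB)$ onto $\widetilde\cB$, and $\sigma\tau T^{-1}$ restricts to an anti-involution of $\widetilde\cB$. By \eqref{eq:Ups} for $\Upsilon_i$, we have $\Phi=\sigma_\tau\circ\sigma\tau T^{-1}$ on $\widetilde\cB$. So $\Phi$ preserves $\widetilde\cB$, and $(\Phi\sigma_\tau)^2=1$ there.

Let $j\notin J$. Then $\Upsilon_i$ commutes with $F_j$. Hence $\vartheta(\Upsilon_i)$ commutes with $\vartheta(F_j)$, which is a multiple of $X_j\kappa_{\alpha_j}^{-1}$. It also commutes with $\kappa_{\alpha_j}$, by its weights. By \eqref{eq:TU}, $\Upsilon_i$ commutes with $T^{-1}(X_j)$. Proposition \ref{prop:R} and \eqref{eq:Ups} now give
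\[
\Phi(B_j)=\Upsilon_iR_{ij}(B^\sigma;F_j)\Upsilon_i^{-1}+\vs_jT^{-1}(X_j)=R_{ij}(B;F_j)+\vs_jR_{ij}(B;X_j)=R_{ij}(B;B_j).
\]
So $\Phi(\tUi)\subset\tUi$.

Finally consider $\sigma_\tau\Phi(B_j)=\sigma_\tau(R_{ij}(B;B_j))$, and split the factor $B_{\tau j}$ into its two summands. Since $\sigma_\tau(B_k)=\sigma\tau(B_k^\sigma)$, the summand $F_{\tau j}$ contributes
\[
\sigma\tau\big(R_{ij}(B^\sigma;F_j)\big)=T(F_{\tau j}).
\]
The other summand contributes only weights in $\alpha_j+\Z J$. The map $\Phi$ preserves weights modulo $\Z J$, and $\Phi(T(F_{\tau j}))=F_{\tau j}$. Therefore $\Phi\sigma_\tau\Phi(B_j)-B_{\tau j}\in\tUi$ has all its weights in $\alpha_j+\Z J$. It is zero by Lemma \ref{lem:rigid}. Hence $(\Phi\sigma_\tau)^2$ fixes all generators of $\tUi$.
\end{proof}

For $\vs=\vs_\diamond$ the involution $\tau$ commutes with $\TT'_i$. So $\sigma_\tau$ may be replaced by the anti-involution $\sigma^\imath=\sigma_\tau\tau$ of \cite{WZ23}. The other three variants of $\TT'_i$ in \cite{WZ23} are obtained by inversion and by conjugation with the bar involution.

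\section{Relative braid relations and factorization}\label{sec:braid}

\subsection{Braid relations}
For a reduced expression $w=\br_{i_1}\cdots\br_{i_m}$ in $W^\circ$, put $w_s=\br_{i_1}\cdots\br_{i_s}$ and
\begin{equation}\label{eq:Uw}
\TT'_w=\TT'_{i_1}\cdots\TT'_{i_m},\qquad\Upsilon_w=\Upsilon_{i_1}\,T'_{w_1}(\Upsilon_{i_2})\cdots T'_{w_{m-1}}(\Upsilon_{i_m}).
\end{equation}
Here automorphisms are applied to each weight component. The element $w_{s-1}$ keeps the simple roots in $\bI\cup\{i_s,\tau i_s\}$ positive, so each factor lies in $\hU^+$. The weights of $\Upsilon_{i_s}$ lie in $\N(\alpha_{i_s}-\theta\alpha_{i_s})$. Hence those of $\Upsilon_w$ lie in $(1-\theta)\Z\I$, and the nonzero ones have white height at least $2$. Iterating \eqref{eq:main} gives
\begin{equation}\label{eq:w}
\TT'_w(x)\,\Upsilon_w=\Upsilon_w\,T'_w(x)\qquad(x\in\tUi).
\end{equation}

The independence of $\Upsilon_w$ below is known \cite{DK19,WZ23,Z23}. We give a short proof that needs no reduction to rank two.

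\begin{theorem}\label{thm:B}
\begin{enumerate}
\item $\Upsilon_w$ and $\TT'_w$ do not depend on the reduced expression of $w$.
\item $T_l\TT'_i=\TT'_iT_{\rho l}$ for $l\in\bI$, where $\rho$ is attached to $i$ as in {\rm(S1)}.
\item If $w\alpha_k=\alpha_j$ with $j,k\in\wI$, then $\TT'_w(B_k)=B_j$.
\end{enumerate}
In particular, the $T_l$ and the $\TT'_i$ define an action of the semidirect product of $\Br(W_\bullet)$ by $\Br(W^\circ)$ on $\tUi$.
\end{theorem}

\begin{proof}
(1) Let $\Upsilon_w$ and $\Upsilon_w'$ come from two reduced expressions, and put $C=\Upsilon_w\Upsilon_w'^{-1}$. By \eqref{eq:w}, conjugation by $C$ preserves $\tUi$. For $k\in\I$, all weights of $CB_kC^{-1}-B_k$ have positive white height. So this element vanishes by Lemma \ref{lem:rigid}. If $C\neq1$, a nonconstant component of $C$ of least height then commutes with every $F_k$. This is impossible by \cite[1.2.15, 3.1.6]{Lus93}. Hence $C=1$, and \eqref{eq:w} gives the statement for $\TT'_w$.

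(2) Apply $T_l$ to \eqref{eq:main}, and use $T_l(\Upsilon_i)=\Upsilon_i$ and $T_lT^{-1}=T^{-1}T_{\rho l}$.

(3) We have $T'_w(F_k)=F_j$, and $T'_w(X_k)$ has weight $-\theta\alpha_j$. By \eqref{eq:w}, all weights of $\TT'_w(B_k)-B_j$ have positive white height. Apply Lemma \ref{lem:rigid}.
\end{proof}

\subsection{Factorization of $\Upsilon$}
The following fact is standard; we include a proof.

\begin{lemma}\label{lem:parabolic}
Let $x\in\U^+$ satisfy $[F_k,x]\in\U^+K_k$ for all $k\in J$. Then $T_{w_J}(x)\in\U^+$.
\end{lemma}

\begin{proof}
We work in $\U$. The hypothesis says that the skew derivations ${}_kr$ $(k\in J)$ kill $x$ \cite[3.1.6]{Lus93}. Let $\mathcal N$ be the subalgebra generated by the spaces $\mathcal Z_{J,j}$, $j\notin J$.

By \eqref{eq:kolb}, $\mathcal Z_{J,j}$ is stable under the operators $y\mapsto K_k^{-1}[y,F_k]$ $(k\in J)$, and is generated by them from $T_{w_J}^{-1}(E_j)$. The first property shows that ${}_kr(\mathcal N)=0$. The map $T_{w_J}$ turns these operators into the $\ad(E_{\tau_Jk})$. So the second property shows that $T_{w_J}(\mathcal N)\subset\U^+$.

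It remains to show $x\in\mathcal N$. Since $\mathcal NE_k\subset\mathcal N+E_k\mathcal N$ for $k\in J$, we have $\U^+=\U_J^+\mathcal N$. Write $x=\sum_s f_sn_s$ with $f_s\in\U_J^+$ and linearly independent $n_s\in\mathcal N$. Suppose the largest height $h$ occurring in the $f_s$ is positive. Applying any product $\partial$ of $h$ of the maps ${}_kr$ gives $\sum\partial(f_s)n_s=0$, with scalars $\partial(f_s)$. So all $\partial(f_s)$ vanish, which contradicts \cite[1.2.15]{Lus93}.
\end{proof}

\begin{theorem}\label{thm:C}
For $i\in\fI$ we have $T_{\br_i}(\Upsilon_i^{-1}\Upsilon)=\Upsilon\Upsilon_i^{-1}$. For $w\in W^\circ$, the element $Y_w=\Upsilon_w^{-1}\Upsilon$ satisfies $T_{w^{-1}}(Y_w)\in\hU^+$.
\end{theorem}

\begin{proof}
By \eqref{eq:Ups}, $Y=\Upsilon_i^{-1}\Upsilon$ commutes with $\tU_\bullet$, $B_i^\sigma$ and $B_{\tau i}^\sigma$. So its components satisfy the hypothesis of Lemma \ref{lem:parabolic}, and they are fixed by $T_{\bw}$. Hence $T(Y)\in\hU^+$.

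Let $x\in\tUi$ and $x'=\TT'_i(x)$. By Theorem \ref{thm:A}, $\sigma_\tau(x)=\TT'_i(\sigma_\tau(x'))$. So \eqref{eq:main} turns the identity $\sigma_\tau(x)\Upsilon=\Upsilon\sigma\tau(x)$ into $T^{-1}(\sigma_\tau(x'))\,Y=Y\sigma\tau(x)$. Apply $T$ to this, and apply $\sigma\tau$ to \eqref{eq:main}. We obtain
\[
\sigma_\tau(x')\,T(Y)=T(Y)\,\sigma\tau T^{-1}(x),\qquad\sigma\tau T^{-1}(x)\,\Upsilon_i=\Upsilon_i\,\sigma\tau(x').
\]
Hence $\sigma_\tau(x')\,T(Y)\Upsilon_i=T(Y)\Upsilon_i\,\sigma\tau(x')$ for all $x'\in\tUi$. These are the relations \eqref{eq:Ups}, so $T(Y)\Upsilon_i=\Upsilon$.

Now let $w=\br_iv$ with lengths adding. Then $Y_w=T^{-1}(\Upsilon_v)^{-1}Y$, so $T(Y_w)=Y_v\Upsilon_i^{-1}$. Therefore
\[
T_{w^{-1}}(Y_w)=T_{v^{-1}}(Y_v)\,T_{v^{-1}}(\Upsilon_i^{-1}).
\]
The first factor lies in $\hU^+$ by induction. The second does too, because $v^{-1}\br_i$ is longer than $v^{-1}$.
\end{proof}

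In finite type, the longest element $w$ of $W^\circ$ makes every nonzero $\mu\in\N\I$ with $\theta\mu=-\mu$ negative. So $Y_w=1$ and $\Upsilon=\Upsilon_w$.

\section{Relative braid group actions on integrable modules}\label{sec:mod}

\subsection{The operators $\bt_i$}
From now on we work in $\U$. We assume that $\tau$ extends to the root datum, and we put $(\alpha_k,\lambda)=\epsilon_k\langle h_k,\lambda\rangle$ for $\lambda\in X$. The maps $\varpi$ and $\vartheta$ are defined on $\U$, with $\varpi(q^h)=q^{-h}$ and $\vartheta(q^h)=q^{\theta h}$. The algebra $\Ui=\Ui_\vs$ is generated by $\pi(\tUi_\vs)$ and the $q^h$ with $\theta h=h$.

A \emph{weight} $\Ui$-module is graded by $X_\imath=X/(1-\theta)X$ compatibly with the generators, and $q^h$ acts on $M_\zeta$ by $q^{\langle h,\zeta\rangle}$. We call it \emph{integrable} if it is a subquotient, as a weight module, of an integrable $\U$-module. The integrable modules of Watanabe \cite[\S3.3]{Wa24} are sums of quotients of submodules of tensor products of two integrable highest weight modules. So they are all included.

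Let $\vs$ be any parameter. For $k\in\wI$ choose $a_k=a_{\tau k}$ with
\[
a_k^2=\vs_k/\vs_{k,\diamond}\ \text{ if $\tau k=k$ or $(\alpha_k,\theta\alpha_k)=0$},\qquad a_k^4=\vs_k\vs_{\tau k}/\vs_{k,\diamond}^2\ \text{ otherwise}.
\]
Then $\vs'=(a_k^{-2}\vs_k)$ is normalized. Let $a$ be a character of $X$ with $a(\alpha_k)=a_k$ on $\wI$ and $a(\alpha_l)=1$ on $\bI$. Conjugation by $a$ carries $\Ui_{\vs'}$ and its quasi $K$-matrices to $\Ui_\vs$ and its quasi $K$-matrices.

By Theorem \ref{thm:A}, formula \eqref{eq:main} defines an automorphism of $\Ui_{\vs'}$. We transport it by $a$ to an automorphism $\TT'_i$ of $\Ui_\vs$. On an integrable $\U$-module we define, as in \cite[\S10.2]{WZ23},
\begin{equation}\label{eq:t}
\bt_i(m)=a(\br_i\lambda-\lambda)\,\Upsilon_iT_{\br_i}^{-1}(m)\qquad(m\text{ of weight }\lambda).
\end{equation}
This is a finite sum, since $J$ is of finite type. We have $\bt_i(xm)=\TT'_i(x)\bt_i(m)$ for $x\in\Ui$, and $\bt_iM_\zeta=M_{\br_i\zeta}$. By Theorem \ref{thm:B}(1) and Lusztig's braid relations on modules, the $\bt_i$ satisfy the relative braid relations.

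The results of this section are invariant under conjugation by $a$. So in the proofs we take $\vs$ normalized and $a=1$.

\subsection{Compatible maps}
Fix $i$ and write $\bt=\bt_i$. Let $\mathbf L$ be the subalgebra of $\U$ generated by $E_k,F_k$ $(k\in J)$ and all $q^h$. Let $\mathcal C$ be the category of finite-dimensional $X$-weight $\mathbf L$-modules. Formula \eqref{eq:t} defines $\bt$ on each of them.

Let $\cB$ be generated by $B_i,B_{\tau i},\U_\bullet$ and the $q^h$ with $\theta h=h$. Then $\TT'_i(\cB)=\cB$, and $\Delta(\cB)\subset\cB\otimes\mathbf L$ by \cite[Proposition 5.2]{Ko14}. A \emph{$\cB$-map} is a $\cB$-linear map preserving the $X_\imath$-grading. It is \emph{compatible} if it commutes with $\bt$. Morphisms of $\mathcal C$ are compatible.

\begin{lemma}\label{lem:tensor}
If $f:M\to M'$ is a compatible $\cB$-map and $N\in\mathcal C$, then $f\otimes1:M\otimes N\to M'\otimes N$ is a compatible $\cB$-map.
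\end{lemma}

\begin{proof}
It is a $\cB$-map by the coideal property. Let $n\in N$ be a highest weight vector. Then $\Upsilon_i^{-1}(m\otimes n)=\Upsilon_i^{-1}m\otimes n$.

By \cite[5.3.4]{Lus93}, $T_k$ acts on a tensor product as $(T_k\otimes T_k)(1+\sum_{s>0}c_sF_k^s\otimes E_k^s)$ for certain scalars $c_s$. So $T_k(m'\otimes n')=T_km'\otimes T_kn'$ when $E_kn'=0$. This applies at each step along a reduced expression of $\br$, because the second factor is then an extremal vector killed by the next $E_k$. Hence
\[
\bt^{-1}(m\otimes n)=\bt^{-1}m\otimes Tn.
\]
So $f\otimes1$ commutes with $\bt^{-1}$ on these vectors. Since $\bt^{-1}x=(\TT'_i)^{-1}(x)\bt^{-1}$ for $x\in\cB$, it does so on the $\cB$-submodule they generate.

It remains to see that this submodule is $M\otimes N$. Let $N_d$ be the span of the vectors $F_{k_1}\cdots F_{k_e}n$ with $e\le d$ and $n$ of highest weight. It is stable under $\mathbf L^+\U^0$. For $k\in J$ we have $\Delta(B_k)-1\otimes F_k\in\mathbf L\otimes\mathbf L^+\U^0$. Thus $M\otimes N_{d+1}\subset\cB(M\otimes N_d)$, and induction on $d$ finishes the proof.
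\end{proof}

For $M\in\mathcal C$, let $M^\vartheta$ be the space $M$ with $x\in\mathbf L$ acting as $\vartheta(x)$. A vector of weight $\lambda$ in $M$ has weight $\theta\lambda$ in $M^\vartheta$.

\begin{lemma}\label{lem:twist}
There is a function $\xi:X\to\F^\times$ such that $\vartheta(\Upsilon_i)\,\xi:M\to M^\vartheta$ is a compatible $\cB$-isomorphism for every $M\in\mathcal C$. Here $\xi$ acts on $M_\lambda$ by the scalar $\xi(\lambda)$.
\end{lemma}

\begin{proof}
For $\lambda\in X$, let $\lambda_J=\sum_{k\in J}m_k\alpha_k\in\Q J$ have the same pairings with $\Z J$ as $\lambda$. Fix compatible rational powers of $u_i$, all equal to $1$ if $u_i=1$, and put
\[
\xi(\lambda)=u_i^{m_i-m_{\tau i}}\,q^{-p(\lambda_J,\lambda_J)/2}.
\]
This function is constant on cosets of $(1-\theta)X$, and it is $\br$-invariant by (S2). So $\xi$ commutes with $\Upsilon_i$, $\vartheta(\Upsilon_i)$ and $T$.

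For $\mu\in\Z J$ we have $\xi(\lambda-\mu)/\xi(\lambda)=\gamma(\mu)q^{p(\mu,\lambda)}$. This is the scalar by which $\gamma(\mu)\kappa_\mu^{-1}$ acts on $M_\lambda$. Lemma \ref{lem:theta} therefore says that, as operators on $M$,
\[
\vartheta(B_k^\sigma)=\xi B_k\xi^{-1}\quad(k=i,\tau i),\qquad\vartheta(x)=\xi x\xi^{-1}\quad(x\in\U_\bullet).
\]
Put $f=\vartheta(\Upsilon_i)\xi$. Applying $\vartheta$ to \eqref{eq:Ups} gives $fB_k=\vartheta(\Upsilon_iB_k^\sigma)\xi=\vartheta(B_k)f$. The other generators of $\cB$ are handled in the same way. So $f$ is a $\cB$-isomorphism.

Next we check that the operator $T$ of $M^\vartheta$ equals the operator $T$ of $M$. It suffices to treat the three factors of $\vartheta$ separately.
\begin{itemize}
\item Twisting by $\tau$ replaces $T_k$ by $T_{\tau k}$, and $\br$ is $\tau$-invariant.
\item Twisting by $T_{\bw}$ conjugates $T$ by the operator $T_{\bw}$, which commutes with $T$.
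\item On $E_k,F_k,K_k$ the map $\varpi$ agrees with $T_k$. So twisting by $\varpi$ conjugates each operator $T_k$ by itself.
\end{itemize}
Thus $\bt$ acts on $M^\vartheta$ as $\vartheta(\Upsilon_i)T^{-1}$. By \eqref{eq:TU}, $T^{-1}\circ\vartheta(\Upsilon_i)=\Upsilon_i\circ T^{-1}$ on $M$. Hence
\[
\vartheta(\Upsilon_i)T^{-1}\circ f=\vartheta(\Upsilon_i)\Upsilon_iT^{-1}\xi=f\circ\Upsilon_iT^{-1}.\qedhere
\]
\end{proof}

\subsection{Top vectors}
A weight vector $n$ of $N\in\mathcal C$ is \emph{top} if it is killed by all homogeneous elements of $\mathbf L^+$ of positive white height. Such a vector is fixed by $\Upsilon_i$.

\begin{lemma}\label{lem:top}
If $n$ is top, then $\cB n=\mathbf Ln$.
\end{lemma}

\begin{proof}
The space $\mathbf Ln$ is spanned by the vectors $F_{k_1}\cdots F_{k_m}xn$ with $x\in\U_\bullet^+$ homogeneous. Suppose $d$ of the indices are white. Replacing each $F_k$ by $B_k$ changes the vector by a combination of such vectors with fewer than $d$ white indices, as one sees by comparing white heights. Use induction on $d$.
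\end{proof}

\begin{proposition}\label{prop:cover}
Let $M\in\mathcal C$, $\zeta\in X_\imath$ and $m\in M_\zeta$. There exist $N\in\mathcal C$, a top vector $n\in N$ and a compatible $\cB$-map $\varphi:N\to M$ with $\varphi(n)=m$.
\end{proposition}

\begin{proof}
Write $m=\sum_sm_s$, with $m_s$ of weight $\mu_s\in\zeta$. Choose $\lambda_s\in X$ so that $\mu_s+\lambda_s-\theta\lambda_s$ does not depend on $s$. After adding the same large multiple of the sum of the positive roots of $J$ to all $\lambda_s$, we may assume that $\lambda_s$ and $\lambda_s+\mu_s$ are sufficiently dominant for $J$.

Let $P_s$ be the simple $\mathbf L$-module with lowest weight vector $v_s$ of weight $-\lambda_s$. Let $Q_s$ be the simple module with highest weight vector $v_s'$ of weight $\lambda_s+\mu_s$. By \cite[23.3.6, 23.3.10]{Lus93}, there is an $\mathbf L$-map $P_s\otimes Q_s\to M$ sending $v_s\otimes v_s'$ to $m_s$.

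In $P_s^\vartheta$ the vector $v_s$ is top, because $\theta$ reverses white height. So it is fixed by $\vartheta(\Upsilon_i)$. A multiple of the inverse of the map in Lemma \ref{lem:twist} is therefore a compatible $\cB$-map $P_s^\vartheta\to P_s$ fixing $v_s$. By Lemma \ref{lem:tensor} we obtain a compatible $\cB$-map
\[
P_s^\vartheta\otimes Q_s\longrightarrow P_s\otimes Q_s\longrightarrow M,\qquad v_s\otimes v_s'\longmapsto m_s.
\]
The vector $v_s\otimes v_s'\in P_s^\vartheta\otimes Q_s$ is top, of weight $\mu_s+\lambda_s-\theta\lambda_s$. These weights are equal. Take for $N$ the direct sum over $s$, and put $n=\sum_sv_s\otimes v_s'$.
\end{proof}

\begin{theorem}\label{thm:D}
Let $\vs$ be any parameter and $i\in\fI$.
\begin{enumerate}
\item For $M\in\mathcal C$ and $\zeta\in X_\imath$, each of $\bt_i^{\pm1}$ acts on $M_\zeta$ as an element of $\cB$.
\item The operators \eqref{eq:t} induce invertible operators $\bt_i$ on every integrable $\Ui$-module. These are independent of its presentation as a subquotient, and they commute with all morphisms of weight modules. They satisfy the relative braid relations and $\bt_i(xm)=\TT'_i(x)\bt_i(m)$ for $x\in\Ui$.
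\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $m\in M_\zeta$, and take $n$ and $\varphi$ as in Proposition \ref{prop:cover}. The vectors $\bt^{\pm1}n$ lie in $\mathbf Ln$. By Lemma \ref{lem:top} they equal $x_\pm n$ for some $x_\pm\in\cB$. Then
\[
\bt^{\pm1}m=\varphi(\bt^{\pm1}n)=x_\pm m.
\]
Now apply this to the vector of $M^{\oplus\dim M_\zeta}$ whose entries form a basis of $M_\zeta$.

(2) An integrable $\U$-module is a union of objects of $\mathcal C$. By (1), $\bt_i^{\pm1}$ preserves each of its weight $\Ui$-submodules. So $\bt_i$ descends to subquotients, and the stated relations descend with it.

Let $g:M\to M'$ be a morphism between two subquotients, and let $m\in M_\zeta$. Lift $m$ and $g(m)$ to vectors of degree $\zeta$ in objects of $\mathcal C$. By (1), applied to the direct sum, a single $x\in\cB$ acts as $\bt_i$ on both lifts. Hence $g(\bt_im)=xg(m)=\bt_ig(m)$. Taking $g$ to be the identity shows independence of the presentation.
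\end{proof}

The same argument shows that $\bt_i$ commutes with every $\cB$-map from an object of $\mathcal C$ to an integrable $\Ui$-module. By Lemma \ref{lem:top} and Proposition \ref{prop:cover}, every homogeneous vector of an integrable $\Ui$-module has the form $\varphi(n)$, with $n$ top and $\varphi$ a $\cB$-map defined on $\mathbf Ln$. If $n$ has weight $\lambda$, then
\begin{equation}\label{eq:rankone}
\bt_i^{-1}\big(\varphi(n)\big)=a(\br_i\lambda-\lambda)\,\varphi(T_{\br_i}n).
\end{equation}
This describes $\bt_i$ without reference to the quasi $K$-matrix.

\section{Integral forms}\label{sec:int}

\subsection{Normalization}
Assume, as in \cite{BW18}, that the parameter satisfies
\begin{equation}\label{eq:BW}
\vs_k\in\pm q^\Z,\qquad\vs_k\vs_{\tau k}=(-1)^{\langle2\rho_\bullet^\vee,\alpha_k\rangle}q^{-(\alpha_k,\,2\rho_\bullet+\bw\alpha_{\tau k})}\qquad(k\in\wI).
\end{equation}
Here $2\rho_\bullet$ and $2\rho_\bullet^\vee$ are the sums of the positive roots and coroots of $\bI$. Let $\dot\U_\A$ be Lusztig's integral form. The form $\dUi_\A$ of $\dUi=\bigoplus_\zeta\Ui1_\zeta$ consists of the $x$ with $x1_\lambda\in\dot\U_\A$ for all $\lambda\in X$. We quote two results, and use them only for the finite type subdiagram $J$.
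\begin{enumerate}
\item[(I1)] The components of $\Upsilon_i$, and hence of $\Upsilon_i^{-1}$, lie in $\U_\A^+$ \cite[Theorem 5.3]{BW18}.
\item[(I2)] For $k\in J$, $e\ge0$ and $\zeta\in X_\imath$, there is an element $B_{k,\zeta}^{(e)}\in\dUi_\A1_\zeta$ coming from the subdiagram $J$ such that
\[
B_{k,\zeta}^{(e)}1_\lambda\in F_k^{(e)}1_\lambda+\sum_{e'<e}F_k^{(e')}\mathbf L_\A^+1_\lambda\qquad(\lambda\in\zeta)
\]
\cite[Theorem 5.1]{BW21}.
\end{enumerate}

Put $d_i=2$ if $J$ is of type AIV, CII or FII, and $d_i=1$ otherwise. Define
\[
n_i(\lambda)=\frac{2(\ba_i,\lambda)}{d_i(\ba_i,\ba_i)},\qquad b_i=a_i^{2d_i}.
\]
We have $\br_i\ba_i=-\ba_i$. Pairing $\br_i\lambda-\lambda\in\Z J$ with $\ba_i$ shows that its white height is $-d_in_i(\lambda)$.

By \cite[Table 1]{WZ23}, $(\ba_i,\ba_i)$ is an integer when $d_i=1$. When $d_i=2$, it equals $\epsilon_i/2$, and $\alpha_i$ is a short root of its component of $J$. It follows in both cases that $n_i(\lambda)\in\Z$ and $b_i\in\pm q^\Z$. On vectors of weight $\lambda$ in an integrable $\U$-module, set
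\begin{equation}\label{eq:tdot}
\dot\bt_i=b_i^{-\lfloor n_i(\lambda)/2\rfloor}\,\Upsilon_iT_{\br_i}^{-1}.
\end{equation}
Comparing with \eqref{eq:t}, we get $\dot\bt_i=\bt_ie_i$. Here $e_i(\lambda)$ is $1$ if $n_i(\lambda)$ is even and $a_i^{d_i}$ if it is odd. Since $n_i(\nu-\theta\nu)=2n_i(\nu)$, the function $e_i$ factors through $X_\imath$.

Therefore $\dot\bt_i=\bt_ie_i$ is defined on every integrable $\Ui$-module. It satisfies $\dot\bt_i(xm)=\dot\TT'_i(x)\dot\bt_i(m)$, where $\dot\TT'_i$ is the automorphism of $\dUi$ given by
\[
\dot\TT'_i(1_{\zeta'}x1_\zeta)=e_i(\zeta')e_i(\zeta)^{-1}\,1_{\br_i\zeta'}\TT'_i(x)1_{\br_i\zeta}.
\]

\subsection{Integrality}

\begin{theorem}\label{thm:E}
Assume \eqref{eq:BW}, and let $i\in\fI$.
\begin{enumerate}
\item $\dot\TT'_i$ restricts to an automorphism of $\dUi_\A$.
\item For every vector $m$ of an integrable $\Ui$-module, $\dot\bt_i^{\pm1}m\in\dUi_\A\,m$. Hence $\dot\bt_i$ restricts to a bijection of every $\dUi_\A$-submodule.
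\item Suppose that $\vs_j=\vs_k$ whenever $\br_j\br_k$ has order $3$. Then the $\dot\bt_i$ satisfy the relative braid relations, and so do the $\dot\TT'_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\chi(\lambda)\in\pm q^\Z$ be the scalar in \eqref{eq:tdot}. For $x\in\dUi_\A$ we have
\[
\dot\TT'_i(x)=\Upsilon_i\,T^{-1}(\chi x\chi^{-1})\,\Upsilon_i^{-1},\qquad(\dot\TT'_i)^{-1}(x)=\chi^{-1}\,T(\Upsilon_i^{-1}x\Upsilon_i)\,\chi.
\]
Multiply by idempotents $1_{\lambda'}$ and $1_\lambda$ on the two sides. Each right-hand side becomes a finite sum of products of elements of $\dot\U_\A$, by (I1) and the integrality of $T^{\pm1}$ \cite[41.1.2]{Lus93}.

(2) By lifting, we may assume $m\in M_\zeta$ with $M\in\mathcal C$. Take $n$ and $\varphi$ as in Proposition \ref{prop:cover}. The map $\varphi$ commutes with $\bt_i$ and $e_i$, hence with $\dot\bt_i$. By \eqref{eq:tdot}, (I1) and Lusztig's formula for the operators $T_k^{\pm1}$ \cite[5.2.1]{Lus93}, we have $\dot\bt_i^{\pm1}n\in\dot{\mathbf L}_\A n$.

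The $\A$-module $\dot{\mathbf L}_\A n$ is spanned by the vectors $F_{k_1}^{(e_1)}\cdots F_{k_s}^{(e_s)}xn$ with $x\in\U^+_{\bullet,\A}$ homogeneous. Replace each divided power by the element in (I2). This changes the vector by an element of $\dot{\mathbf L}_\A n$ whose weights have larger white height. As in Lemma \ref{lem:top}, induction gives $\dot\bt_i^{\pm1}n=x_\pm n$, with $x_\pm\in\dUi_\A$ coming from the subdiagram $J$. Applying $\varphi$ gives $\dot\bt_i^{\pm1}m=x_\pm m$.

(3) Let $\br_j\br_k$ have finite order $o\geq2$, and let $(i_1,\dots,i_o)$ be one of the two alternating words in $j,k$. On $M_\zeta$ with $\lambda\in\zeta$,
\[
\dot\bt_{i_1}\cdots\dot\bt_{i_o}=\bt_{i_1}\cdots\bt_{i_o}\prod_{s=1}^oe_{i_s}(\br_{i_{s+1}}\cdots\br_{i_o}\lambda).
\]
It suffices to show that the scalar is the same for both words. Its $s$-th factor depends only on the label $i_s$ and on the functional $n_{i_s}\circ\br_{i_{s+1}}\cdots\br_{i_o}$. Up to the normalizing constants, these functionals are the positive coroots of the dihedral system spanned by $\ba_j$ and $\ba_k$. The two words list them in opposite orders.

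If $o$ is even, each coroot has the same label in both lists, so the products agree. If $o$ is odd, then $o=3$, and the rank two subdiagram is of type AI$_2$, AII$_5$, EIV or diagonal $A_2\times A_2$. In these cases $d_j=d_k=1$ and $(\ba_j,\ba_j)=(\ba_k,\ba_k)$. By hypothesis $b_j=b_k$. The operators \eqref{eq:tdot} do not depend on the choice of $a$, so we may take $a_j=a_k$. Then the labels play no role, and the products agree again.

The same scalars relate the products of the $\dot\TT'_i$ to those of the $\TT'_i$. This proves the braid relations on $\dUi$.
\end{proof}

When $\br_j\br_k$ has order $3$, the two rank one subdiagrams are isomorphic, and \eqref{eq:BW} already forces $\vs_j=\pm\vs_k$. So the hypothesis of (3) can always be met by a choice of signs.

\end{document}
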